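\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cC{{\mathcal C}}
\def\tX{\widetilde X}
\def\ve{\varepsilon}
\def\area{\operatorname{area}}
\def\ord{\operatorname{ord}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Limit of Weierstrass currents on foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We extend the theorem of Mumford and Neeman on Weierstrass points from compact curves to the transcendental leaves of two classes of foliations on projective surfaces. The points where a leaf is hyperosculated by a curve in $|mL|$ are shown to be equidistributed for the Bergman measure of the leaf, and the divisors formed by these points converge to a canonical positive current. The first class is given by holomorphic one-forms with Diophantine periods, on surfaces of irregularity at least three and maximal Albanese dimension without negative curves. Here we also obtain a B\'ezout theorem for leaves with the optimal constant. The second class consists of almost all Fuchsian Riccati equations, for which the limit is hyperbolic area.}
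\end{abstract}

\maketitle

\sect{1. Introduction}

\para{1.1} The Weierstrass points of the powers of an ample line bundle on a compact Riemann surface of positive genus are dense, by a theorem of Olsen \cite{olsen}. Mumford \cite{mumford} and Neeman \cite{neeman} showed that they are equidistributed for the Bergman measure. Later work has carried this theorem to the boundary of the moduli space. Amini \cite{amini} treated curves over non-Archimedean fields, Richman \cite{richman} tropical curves, and Ng and Yeung \cite{ny} stable curves which are irreducible or of compact type. The limits of the Bergman measure are described in \cite{dj}, \cite{sh} and \cite{an}.

All these results concern algebraic curves and their degenerations. A one-parameter family of curves, as in \cite{ny}, is a foliation on a surface whose leaves happen to be algebraic. Both sides of the Mumford--Neeman theorem make sense for an arbitrary foliation. The Weierstrass points of the leaves sweep out a divisor, known as the extactic divisor \cite{pereira}, and each leaf has a Bergman measure. It is natural to ask whether the first still converges to the second.

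The classical methods do not apply. On a transcendental leaf, the sections of $mL$ restrict to a space of dimension about $m^2$ inside a space of infinite dimension. There is no Riemann--Roch theorem, no theta divisor, and no degree to bound the number of zeros of a section. We know of no earlier result on the limit in this setting. In this paper we give an affirmative answer for two classes of foliations.

\para{1.2} Let $\cF$ be a holomorphic foliation with isolated singularities on a smooth projective surface $X$, and let $K_\cF$ be its cotangent bundle. Let $L$ be an ample line bundle with a metric of positive curvature. Write $N=N_m=h^0(X,mL)$, and let $s_1,\dots,s_N$ be an $L^2$-orthonormal basis of $H^0(X,mL)$. If the vector field $\partial$ generates $\cF$ locally, then
$$W_m=\det\big(\partial^is_j/i!\big)_{0\leqslant i<N,\ 1\leqslant j\leqslant N}$$
defines a section of $mNL+\binom N2K_\cF$. It vanishes at a point of a leaf $Y$ exactly when some nonzero section of $mL$ vanishes there to order at least $N$ along $Y$. We define the {\it Weierstrass current} and the {\it Weierstrass measure} by
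$$\mu^W_{\cF,mL}=\frac1{N^2}[\operatorname{div}W_m],\qquad
\mu^W_{Y,mL}=\frac1{N^2}\sum_{p\in Y}\ord_p(W_m|_Y)\,\delta_p .$$

The Bergman measure of $Y$ is $\mu^B_Y=\sqrt{-1}\sum_i\eta_i\wedge\overline{\eta_i}$, where $\{\eta_i\}$ is an orthonormal basis of the square integrable holomorphic one-forms. With the normalization by $N^2$, the theorem of Mumford and Neeman reads $\mu^W\to\mu^B$. If $Y$ has a Green function, it carries a capacity metric $c_Y|dz|$ with $dd^c\log c_Y=2\mu^B_Y$, see {\bf 2.3}. The statement we aim at is
\begin{equation}\label{main}
\frac2{N^2}\log|W_m|\longrightarrow\log c_Y\quad\text{in }L^1_{loc}(Y).
\end{equation}
Both sides are computed in a local coordinate of $Y$, and the frame of $L$ does not affect the limit. Applying $dd^c$ to (\ref{main}) gives $\mu^W_{Y,mL}\to\mu^B_Y$.

\para{1.3} A family of curves $\pi$ is the foliation $\pi^*dt=0$. In our first result $\pi^*dt$ is replaced by a general holomorphic one-form $\omega$. We call $\omega$ {\it Diophantine} if its periods are dense in $\bC$ and there are $c,\tau>0$ with
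$$\Big|\int_\gamma\omega\Big|\geqslant c|\gamma|^{-\tau}\quad\text{for all nonzero }\gamma\in H_1(X,\bZ)/\text{torsion}.$$
Almost every form on a surface of irregularity at least two is Diophantine.

\begin{theo}\label{oneform}
Let $X$ be a smooth projective surface of irregularity $q\geqslant3$ whose Albanese image is a surface, and which contains no curve of negative self-intersection. Let $\cF$ be defined by a Diophantine holomorphic one-form, and let $L$ be ample. Then\\
(a) all but finitely many leaves $Y$ have a Green function and satisfy (\ref{main}), so that $\mu^W_{Y,mL}\to\mu^B_Y$ as $m\to\infty$;\\
(b) the capacity metrics of the leaves agree almost everywhere with a singular metric $c$ whose local weights $\log c$ on $K_\cF$ are plurisubharmonic, and
$$\mu^W_{\cF,mL}\longrightarrow\tfrac12\,dd^c\log c\quad\text{as currents on }X.$$
\end{theo}

The limits do not depend on $L$. The hypotheses hold for every surface with $q\geqslant3$ and Picard number one, and for a product of two curves of genus at least two whose Jacobians have no common isogeny factor. In these examples $K_\cF=K_X$ is ample, and the leaves are dense in $X$.

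\para{1.4} The proof supplies a substitute for the missing degree.

\begin{coro}\label{bezout}
Let $Y$ be a leaf as in Theorem \ref{oneform}(a), and let $K\subset Y$ be a nonempty compact set. The maximal number of zeros on $K$ of a nonzero section of $mL$, counted with multiplicity, is $(1+o(1))\,h^0(X,mL)$.
\end{coro}

Since $h^0(X,mL)-1$ zeros can always be prescribed, the count of parameters is asymptotically exact. Estimates for the order of growth of such numbers, valid for general vector fields, have a long history, see \cite{nesterenko}, \cite{binyamini} and \cite{bs}. For the distribution of Weierstrass points it is the constant $1$ that matters.

\para{1.5} Our second result concerns Riccati equations. Fix distinct points $p_1,\dots,p_r\in\bC$ with $r\geqslant2$. Let $\lambda(x)|dx|$ be the hyperbolic metric of curvature $-1$ on $C_0=\bC-\{p_1,\dots,p_r\}$, and let $\mu_{hyp}$ be its area measure. The equation
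\begin{equation}\label{ric}
\frac{dy}{dx}=\sum_{i=1}^r\frac{\alpha_i+\beta_iy+\gamma_iy^2}{x-p_i}
\end{equation}
defines a foliation $\cF$ on $X=\bP^1\times\bP^1$. Let $\pi$ be the projection to the $x$-line.

\begin{theo}\label{riccati}
For almost all $(\alpha_i,\beta_i,\gamma_i)\in\bC^{3r}$ and every ample $L$, the following hold.\\
(a) Almost every leaf $Y$ is the universal cover of $C_0$ and satisfies (\ref{main}). In particular its Weierstrass points are equidistributed for hyperbolic area.\\
(b) $\mu^W_{\cF,mL}\to\frac1{4\pi}\,\pi^*\mu_{hyp}$ as currents on $X$.
\end{theo}

Thus the hyperbolic metric of a punctured sphere can be recovered from a general equation (\ref{ric}) by differentiation alone.

\begin{coro}\label{unif}
Let $D$ be the total derivative $d/dx$ along (\ref{ric}), and let $N=(m+1)^2$. For almost every equation (\ref{ric}),
$$2\,\Big|\det\big(D^i(x^jy^k)/i!\big)_{0\leqslant i<N;\ 0\leqslant j,k\leqslant m}\Big|^{2/N^2}\longrightarrow\lambda(x)$$
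locally in measure on $C_0\times\bC$.
\end{coro}

\para{1.6} The plurisubharmonic variation of the leafwise capacity and Poincar\'e metrics goes back to Yamaguchi \cite{yamaguchi} and Brunella \cite{brunella}. Theorems \ref{oneform} and \ref{riccati} exhibit the resulting currents as limits of canonical algebraic divisors. We expect (\ref{main}) to hold much more widely, for instance for a general foliation of degree at least two on $\bP^2$. We do not prove this, and we prove no case of it in dimension three or more.

\para{1.7} The proofs are organized as follows. In Section 3 we show that (\ref{main}) holds as soon as no section is as small on the leaf as a zero of order $(1+\ve)N$ would make it. The main difficulty there is a lower bound for the Wronskian, which we derive from a formula of Karp and Purbhoo \cite{kp}.

In Sections 4 and 5 we exclude such small sections. Smallness at one place spreads over a part of the leaf whose area is of order $m$. This area can be computed by a barrier of the kind used in partial balayage \cite{gs}. It turns out to be too large for a section of $mL$ to be nearly zero on all the corresponding plaques. For a one-form, the contradiction comes from the vanishing self-intersection of a current directed by the foliation, a property also exploited in \cite{fs}. For Riccati equations we reach it only for special unitary monodromy. We then pass to almost all equations by plurisubharmonicity in the coefficients.

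\sect{2. Preliminaries}

\para{2.1} We write $dd^c=\frac{\sqrt{-1}}\pi\partial\overline\partial$, so that $dd^c\log|z|=\delta_0$, and $\Delta_r=\{|z|<r\}$. The letter $C$ denotes constants independent of $m$.

We use the following facts freely, see \cite[Theorem 4.1.9]{h1}. Consider a sequence of (pluri)subharmonic functions on a connected manifold, locally uniformly bounded above. It has a subsequence which tends either to $v\equiv-\infty$ locally uniformly, or to a (pluri)subharmonic function $v$ in $L^1_{loc}$. If $P$ is continuous and $v<P$ on a compact set, the late terms of the subsequence satisfy the same inequality. The last statement is Hartogs' lemma.

\para{2.2} Let $V$ be a Hermitian space of dimension $N$ with a linear map to the holomorphic functions on a disk. We use the same letter for $s\in V$ and for its image. Put
$$J^k_xs=\big(s^{(i)}(x)/i!\big)_{0\leqslant i<k}\in\bC^k .$$
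The Wronskian of $V$ is $W(x)=\det J^N_x$, computed in an orthonormal basis. Hence $|W(x)|$ is the product of the singular values of $J^N_x$. We always list singular values in increasing order, $\sigma_1\leqslant\dots\leqslant\sigma_N$.

\para{2.3} Let $Y$ be a Riemann surface with Green function $G=G_Y<0$. The capacity metric is defined by
$$G(x,z)=\log|z-x|+\log c_Y(x)+o(1)\quad\text{as }z\to x.$$
On $\Delta_1$ it equals $(1-|x|^2)^{-1}$, which is half the hyperbolic metric. If domains $Y'\Subset Y$ exhaust $Y$, then $G_{Y'}$ decreases to $G_Y$, and $c_{Y'}$ decreases to $c_Y$ locally uniformly. Suita \cite{suita} proved that
$$dd^c\log c_Y=2\mu^B_Y .$$

\para{2.4} Let $V\subset\bC[z]$ have a basis $s_1,\dots,s_N$. For $I=\{i_0<\dots<i_{N-1}\}$ put
$$p_I(x)=\det\big(s_a^{(i_b)}(x)/i_b!\big),\qquad l(I)=\sum_b(i_b-b).$$
For $I_0=\{0,\dots,N-1\}$ this is the Wronskian. Let $z_1,\dots,z_n$ be its zeros, repeated according to multiplicity.

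\begin{prop}\label{KP} (\cite[Theorem 1.3]{kp})
If $x$ is not one of the $z_i$ and $l=l(I)$, then
$$|p_I(x)|\leqslant\frac1{l!}\Big(\sum_{i=1}^n\frac1{|x-z_i|}\Big)^l\,|p_{I_0}(x)| .$$
\end{prop}

We explain how this follows from the cited theorem. Take $x=0$, and let $\lambda$ be the partition of $l$ with parts $i_b-b$. The theorem says that the numbers $p_I\prod_bi_b!$ are, up to a common factor, the eigenvalues of the operators
$$\sum_{J\subset\{1,\dots,n\},\,\#J=l}\ \Big(\sum_{\sigma\in S_J}\chi^\lambda(\sigma)\sigma\Big)\prod_{i\notin J}(-z_i)$$
on a common eigenvector in a representation of the symmetric group $S_n$. Here $\chi^\lambda$ is the irreducible character, of degree $f^\lambda$. The inner sum is $l!/f^\lambda$ times an orthogonal projection. By the hook-content formula, $\frac{f^\lambda}{l!}\prod_bi_b!/b!$ is the dimension of an irreducible representation of $GL_N$, so it is at least $1$. Hence $|p_I/p_{I_0}|$ is at most the $l$-th elementary symmetric function of the $1/|z_i|$, which gives the bound.

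\para{2.5} We need two more results from the literature.

\begin{prop}\label{simpson} (\cite[Theorem 1]{simpson})
Let $\omega\neq0$ be a holomorphic one-form on a projective manifold, not pulled back by a morphism to a curve. If $\omega=dw$ on a connected covering space, then all fibers of $w$ are connected.
\end{prop}

\begin{prop}\label{GN} (\cite[Chapter 1]{gn})
Let $\Gamma$ be a torsion-free Fuchsian group of finite covolume, and let $\rho:\Gamma\to SU(2)$ have dense image. Fix points $o,z$ of the hyperbolic plane and $w\in\bP^1$. As $R\to\infty$, the number of $g\in\Gamma$ with $d(go,z)\leqslant R$ is asymptotic to the area of a disk of radius $R$ divided by the covolume. The corresponding points $\rho(g)w$ become equidistributed for the Fubini--Study measure.
\end{prop}

\para{2.6} The following notion controls Lagrange interpolation.

\begin{defi}
Finite sets $Z_m$ in a bounded part of $\bC$, or in $\bP^1$ with the chordal distance, are well spread if every closed disk of radius $e^{-s}$, $s\geqslant1$, contains at most $1+Cm/s^2$ points of $Z_m$.
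\end{defi}

For such sets, for $a\in Z_m$ and for $\delta\leqslant e^{-1}$, we have
\begin{equation}\label{spread}
\sum_{b\in Z_m-\{a\}}\log^+\frac\delta{|a-b|}
=\int_{\log(1/\delta)}^\infty\#\{b\neq a:|a-b|\leqslant e^{-s}\}\,ds\leqslant\frac{Cm}{\log(1/\delta)} .
\end{equation}

\sect{3. Convergence of Wronskians on an open Riemann surface}

\para{3.1} Let $Y$ be a connected Riemann surface with Green function $G$. Let $V_m$ be Hermitian spaces of dimension $N=N_m\to\infty$, with linear maps to $\cO(Y)$ and Wronskians $W_m$. We assume that
\begin{equation}\label{growth}
\sup_K|s|\leqslant e^{o(N)}\|s\|\quad\text{for }s\in V_m,\text{ on each compact set }K\subset Y.
\end{equation}
A {\it limit potential} is a limit $v$ of $\frac1N\log|s_m|$ along a subsequence, where $s_m\in V_m$ are unit vectors. It is either $\equiv-\infty$ or subharmonic, and $v\leqslant0$. The set of limit potentials is compact.

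If $Y$ is a noncompact leaf, then $L|_Y$ is holomorphically trivial. The spaces $V_m=H^0(X,mL)$ then satisfy (\ref{growth}), because $m=o(N)$.

\begin{prop}\label{criterion}
Assume that no limit potential satisfies
\begin{equation}\label{bad}
v\leqslant\max\big(\kappa G(x,\cdot),-\delta\big)\quad\text{on }Y
\end{equation}
for any $x\in Y$, $\kappa>1$ and $\delta>0$. Then (\ref{main}) holds.
\end{prop}

\para{3.2} The upper bound is a form of the Schwarz lemma, compare \cite{bost}. Suppose that $|s|\leqslant M\|s\|$ on a domain $Y'\Subset Y$, and let $x\in Y'$. Choose an orthonormal basis $s_0,\dots,s_{N-1}$ with $\ord_xs_j\geqslant j$. The maximum principle gives $|s_j|\leqslant Me^{jG_{Y'}(x,\cdot)}$. The matrix of $J^N_x$ is triangular in this basis, so
\begin{equation}\label{upper}
|W_m(x)|\leqslant M^Nc_{Y'}(x)^{N(N-1)/2}.
\end{equation}
By (\ref{growth}) and {\bf 2.3}, we get $\frac2{N^2}\log|W_m|\leqslant\log c_Y+o(1)$ locally uniformly.

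\para{3.3} For the lower bound we must control the smallest singular values of $J^N_x$. We apply Proposition \ref{KP} to Taylor polynomials. The formula of Karp and Purbhoo was used for analytic estimates in fixed dimension by Eremenko and Zhang \cite{ez}. Here the dependence on $N$ is the point.

\begin{lemm}\label{small}
Given $A\geqslant1$ and $\eta>0$, there is a constant $C$ with the following property. Let $V$ be a Hermitian space of holomorphic functions on $\Delta_4$, of dimension $N$. Suppose that for all unit vectors $s$ and all $x\in\Delta_1$,
$$\sup_{\Delta_4}|s|\leqslant e^{AN},\qquad\sup_{|z-x|\leqslant1/2}|s(z)|\geqslant e^{-AN}.$$
Then for $x\in\Delta_1$ outside a set of area at most $\eta$,
$$\sigma_j(J^N_x)\geqslant(CN/j)^{-CN},\qquad1\leqslant j\leqslant N .$$
\end{lemm}

\noindent{\bf Proof} The $i$-th Taylor coefficient at $x$ of a unit vector $s$ is at most $e^{AN}3^{-i}$. Hence $|J^k_xs|\geqslant e^{-AN}/4$ for $k=h_0N$, if the integer $h_0\geqslant2$ is large in terms of $A$.

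For an integer $h\geqslant h_0$, let $s^{[h]}$ be the Taylor polynomial of $s$ at $0$ of degree less than $hN$. On $\Delta_2$ we have
$$|s-s^{[h]}|\leqslant\ve_h:=2e^{AN}2^{-hN}.$$
By Parseval's formula, $|J^k_x(s-s^{[h]})|\leqslant\ve_h$. After enlarging $h_0$ we therefore have $|J^k_xs^{[h]}|\geqslant e^{-AN}/8$.

In particular the polynomials $s^{[h]}$ form a space of dimension $N$. Its Wronskian has at most $hN^2$ zeros $z_i$. The function $\Sigma_h(x)=\sum_i|x-z_i|^{-1}$ has integral at most $2\pi hN^2$ over $\Delta_1$. By Chebyshev's inequality there is $C_1=C_1(\eta)\geqslant1$ such that, outside a set of area at most $\eta$,
$$\Sigma_h(x)\leqslant C_1h^3N^2\quad\text{for all }h\geqslant h_0 .$$

Fix such an $x$, an index $j$, and $h\geqslant\max(h_0,N/j)$. The map $Js=J^N_xs^{[h]}$ is invertible, so $J^k_xs^{[h]}=(Js,BJs)$ for a matrix $B$ of size $(k-N)\times N$. Each $j\times j$ minor of $B$ equals $\pm p_I/p_{I_0}$, where $I\subset[0,k)$ and $\#(I-I_0)=j$. Thus $l=l(I)\leqslant jk$. Put $t=C_1h^4$, so that $\Sigma_h/t\leqslant jN$. By Proposition \ref{KP}, the minor is at most
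$$\Sigma_h^l/l!\leqslant t^le^{\Sigma_h/t}\leqslant(et)^{jk}.$$
There are at most $k^{2j}$ such minors. So the product of the $j$ largest singular values of $B$ is at most $k^j(et)^{jk}$, and the $j$-th largest is at most $\beta=k(et)^k$.

It follows that $|BJs|\leqslant\beta|Js|$ on a subspace of $V$ of codimension $j-1$. For unit vectors in this subspace,
$$|J^N_xs|\geqslant\frac{e^{-AN}}{8(1+\beta)}-\ve_h\geqslant(C_2h)^{-C_2N}-\ve_h ,$$
where $C_2$ depends only on $A$ and $\eta$. Take $h=\lceil C_3N/j\rceil$ with $C_3$ large. Then $\ve_h$ is at most half of the first term. The minimax principle gives the lemma.
\qed

\para{3.4} {\bf Proof of Proposition \ref{criterion}}

Fix a coordinate disk $\Delta_4\Subset Y$. By {\bf 2.1} and {\bf 3.2}, it is enough to prove the lower bound in measure on $\Delta_1$. No limit potential is $\equiv-\infty$, so the hypotheses of Lemma \ref{small} hold for some $A$ and all large $m$.

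We first replace Taylor coefficients by coordinates adapted to $Y$. Fix a smooth area form on $Y$. Let $Y'\Subset Y$ be a smoothly bounded domain containing $\overline\Delta_4$, and let $H$ be the Hilbert space of square integrable holomorphic functions on $Y'$. For $x\in\overline\Delta_1$ let $H_j\subset H$ consist of the functions vanishing to order at least $j$ at $x$. Let $e_j\in H_j$ be a unit vector orthogonal to $H_{j+1}$, and put $\lambda_j=|e_j^{(j)}(x)/j!|$. This is the largest $j$-th Taylor coefficient of a unit vector of $H_j$. As in Widom's work \cite{widom}, we have
\begin{equation}\label{lead}
\lambda_j\geqslant c_Y(x)^j/C(Y').
\end{equation}
To see this, note that $e^{jG(x,\cdot)}$ is the modulus of a multivalued holomorphic function with unimodular multipliers. By the theorem of Behnke and Stein there are holomorphic one-forms $\beta_l$ near $\overline{Y'}$ whose periods are dual to a basis of $H_1(Y',\bZ)$. A factor $\exp(\sqrt{-1}\sum\theta_l\int\beta_l)$ with $\theta_l\in[0,2\pi]$ cancels the multipliers. Its modulus is bounded above and below independently of the $\theta_l$. This proves (\ref{lead}).

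Let $E_xs=(\langle s,e_j\rangle_H)_{0\leqslant j<N}$. Then $J^N_x=T_xE_x$, where $T_x$ is triangular with diagonal entries of modulus $\lambda_j$. By Parseval's formula, $\|T_x\|$ is bounded independently of $N$ and $Y'$. Hence
\begin{equation}\label{factor}
|W_m(x)|=\prod_{j<N}\lambda_j\cdot\prod_{j\leqslant N}\sigma_j(E_x),\qquad\sigma_j(E_x)\geqslant\sigma_j(J^N_x)/C .
\end{equation}

Let $0<\ve<1$. We claim that $Y'$ can be chosen so that, for all large $m$ and all $x\in\overline\Delta_1$, at most $\ve N$ singular values of $E_x$ are smaller than $e^{-\ve N}$.

Suppose that this fails for a given $Y'$. Put $k=N+\lfloor\ve N\rfloor$. For infinitely many $m$ we then find a point $x_m$ and a unit vector $s$ with $|E_{x_m}s|\leqslant e^{-\ve N}$ and $\langle s,e_j\rangle_H=0$ for $N\leqslant j<k$. Thus $s=s'+s''$, where
$$\|s'\|_H\leqslant e^{-\ve N},\qquad s''\in H_k,\qquad\|s''\|_H\leqslant e^{o(N)}.$$
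On each domain $Y''\Subset Y'$ containing $\overline\Delta_1$ we have $\log|s''|\leqslant kG_{Y''}(x_m,\cdot)+o(N)$. So there are a limit potential $v$ and a point $x\in\overline\Delta_1$ with
$$v\leqslant\max\big((1+\ve)G_{Y'}(x,\cdot),-\ve\big)\quad\text{on }Y'.$$
If this happened for every $Y'$ in an exhaustion of $Y$, compactness would give a limit potential satisfying (\ref{bad}). This proves the claim.

Now use the claim for the singular values with $j>\ve N$, and Lemma \ref{small} for the others. By (\ref{lead}) and (\ref{factor}), outside a set of area at most $\eta$,
$$\frac1{N^2}\log|W_m(x)|\geqslant\frac12\log c_Y(x)-\ve-C\ve\log\frac C\ve-o(1).$$
Here $C$ depends on $A$ and $\eta$ but not on $\ve$. Letting $\ve\to0$ and then $\eta\to0$ completes the proof.
\qed

\para{3.5} We finally pass from the leaves to the surface.

\begin{lemm}\label{global}
Assume that the leaf through almost every point of $X$ has a Green function and satisfies (\ref{main}). Then the conclusion of Theorem \ref{oneform}(b) holds.
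\end{lemm}

\noindent{\bf Proof} Fix local generators $\partial$ of $\cF$ and of $L$. The functions $u_m=\frac2{N^2}\log|W_m|$ are plurisubharmonic. They are uniformly bounded above near a regular point of $\cF$, by (\ref{upper}) applied to the plaques. The maximum principle gives the same bound near a singular point. By hypothesis no subsequence tends to $-\infty$. By Fubini's theorem, every $L^1_{loc}$ limit equals $\log c(\partial)$ almost everywhere on almost every plaque. Hence the whole sequence converges. It remains to note that $dd^cu_m=2\mu^W_{\cF,mL}$.
\qed

\sect{4. Weierstrass current of a holomorphic one-form}

\para{4.1} Let $X$ and $\omega$ be as in Theorem \ref{oneform}, and let $\Lambda=H_1(X,\bZ)/\text{torsion}$. We remark that the inequality in {\bf 1.3} holds for almost all forms with $\tau=q$, by the Borel--Cantelli lemma. The periods fail to be dense only if the real part of a nonzero multiple of the form is an integral class, which happens on countably many lines.

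The Albanese map is finite, since a contracted curve would have negative self-intersection. So the normalization of every curve in $X$ carries a nonzero class of $\Lambda$. Such a class has a nonzero period, hence $\omega$ restricts to zero on no curve. In particular its zeros are isolated, and it is not pulled back from a curve.

Let $S$ be the curvature form of $L$, and put $T=\sqrt{-1}\,\omega\wedge\overline\omega$. Complete $\omega$ to a basis $\omega,\omega_1,\dots,\omega_{q-1}$ of the holomorphic one-forms. By the theorem of Castelnuovo and de Franchis, the matrix
$$h_{jl}=\frac{\sqrt{-1}}\pi\int_X\omega_j\wedge\overline{\omega_l}\wedge T$$
is positive definite. We choose the basis so that it is the identity.

Let $\tX\to X$ be the covering with group $\Lambda$. Integration of the basis gives a proper map
$$(w,y):\tX\to\bC\times\bC^{q-1},\qquad dw=\omega .$$
It is equivariant for $\Lambda$, viewed as a lattice of vectors $\gamma=(\gamma_0,\gamma')$. Put $d=2q-2\geqslant4$. Let $da$ be the Lebesgue measure on $\bC^{q-1}$ for which $\Lambda$ has covolume one with respect to $\sqrt{-1}\,dw\wedge d\overline w\wedge da$.

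Each fiber $Y_t=w^{-1}(t)$ maps injectively to $X$. So it has finitely many singular points. Put $Y_t(a,r)=Y_t\cap\{|y-a|<r\}$. Areas and norms on $Y_t$ are taken with respect to $S$. By periodicity, the area of $Y_t(a,r)$ is bounded in terms of $r$.

\begin{lemm}\label{leaves}
(a) There is $r_0$ such that $Y_t(a,r_0)\neq\emptyset$ for all $t$ and $a$.\\
(b) The smooth locus of every $Y_t$ is connected.
\end{lemm}

\noindent{\bf Proof} (a) The map $w$ is open, so there is a compact set $K$ such that $w(K)$ contains an open disk $D$. Since the periods are dense, the open sets $D\times\{|y|<r\}$ project to an increasing cover of the compact torus $\bC^q/\Lambda$. Hence one of them covers it. So for all $(t,a)$ there is $\gamma$ with $t-\gamma_0\in D$ and $|a-\gamma'|<r$. Then $K+\gamma$ meets $Y_t$.

(b) We first show that two points of $Y_t(a,r)$ can be joined by a path in $Y_t(a,r')$, where $r'$ depends only on $r$. By periodicity and compactness, it suffices to treat points in a fixed compact set $K$ and values $t$ near a fixed $t_0$. By Proposition \ref{simpson}, $K\cap Y_{t_0}$ lies in a compact connected subset of $Y_{t_0}$. Cover this subset by finitely many flow boxes and Milnor balls. Each of them meets $Y_t$ in a connected set for $t$ near $t_0$, since Milnor fibers are connected \cite{milnor}. Two of them which overlap on $Y_{t_0}$ also overlap on $Y_t$, and together they cover $K\cap Y_t$. This proves the assertion.

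Together with (a), it shows that any two points of $Y_t$ with $|y|$ large can be joined by a path avoiding the singular points. So $Y_t$ has only one unbounded irreducible component. It has no compact component, as we saw above.
\qed

\medskip
Hence all but finitely many leaves are isomorphic images of smooth fibers. We fix a smooth fiber $Y=Y_t$ for the rest of this section.

Weyl's equidistribution theorem and the density of the periods give
\begin{equation}\label{weyl}
\lim_{R\to\infty}R^{-d}\sum_{\gamma\in\Lambda}\phi(t-\gamma_0)\,g(\gamma'/R)=\int\phi\,\sqrt{-1}\,dw\wedge d\overline w\cdot\int g\,da
\end{equation}
for continuous $\phi$ and $g$ with compact support. Consequently, for every continuous two-form $\beta$ on $X$,
\begin{equation}\label{weyl2}
\lim_{R\to\infty}R^{-d}\int_Yg(y/R)\,\beta=\int_X\beta\wedge T\cdot\int g\,da .
\end{equation}
Indeed, this is immediate from (\ref{weyl}) if $\beta$ is supported in a flow box, and the fibers have uniformly small area in small balls around the zeros of $\omega$.

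\para{4.2} We now compare analysis on $Y$ with analysis on $\bC^{q-1}$, in the spirit of \cite{kanai}. Some care is needed because $Y$ has arbitrarily thin necks near the zeros of $\omega$.

Let $\chi\geqslant0$ be smooth with compact support, and equal to $1$ on $\{|y|\leqslant r_0+1\}$. For a function $f$ on $Y$ put
$$\widehat f(a)=\int_Yf\,\chi(y-a)\,S\Big/\int_Y\chi(y-a)\,S .$$
The denominator is bounded above. It is bounded below by Lemma \ref{leaves}(a) and Lelong's lower bound for the area of a curve in a ball. Let $p=2d/(d-2)$.

\begin{lemm}\label{poincare}
There are $r'$ and $C$ such that, for all $f\in W^{1,2}_{loc}(Y)$ and all $a$,
$$|\nabla\widehat f(a)|+\|f-\widehat f(a)\|_{L^p(Y(a,1))}\leqslant C\,\|df\|_{L^2(Y(a,r'))}.$$
\end{lemm}

\noindent{\bf Proof} The left side does not change if a constant is added to $f$. So it is enough to show, for each $r$, that
$$\inf_c\|f-c\|_{L^p(Y_t(a,r))}\leqslant C\|df\|_{L^2(Y_t(a,r'))}$$
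uniformly over all smooth fibers. As before, we may work in a fixed compact set $K$ and with $t$ near $t_0$.

Choose small disjoint balls $B_i$ around the singular points of $Y_{t_0}$. Let $K'$ be obtained from $K\cup\bigcup\overline{B_i}$ by removing the concentric open balls of half the radius. By Lemma \ref{leaves}(b), $K'\cap Y_{t_0}$ lies in a connected, smoothly bounded, relatively compact domain of the smooth locus. Near this domain $w$ is a trivial fibration. So the usual Sobolev--Poincar\'e inequality gives a constant $c$ with the required bound on $K'\cap Y_t$, uniformly in $t$.

In coordinates on $B_i$, the fibers are minimal surfaces of bounded area in $\bC^2$. The inequality of Michael and Simon \cite{ms} gives $\|g\|_{L^p}\leqslant C\|dg\|_{L^2}$ for $g$ with compact support on $B_i\cap Y_t$, uniformly in $t$. Apply it to the product of $f-c$ with a cutoff function whose differential is supported in $K'$.
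\qed

\medskip
Integrate the $p$-th power and the square of this estimate over $a$, and use the Sobolev inequality in $\bC^{q-1}$ for $\widehat f$. We obtain $\|f\|_{L^p(Y)}\leqslant C\|df\|_{L^2(Y)}$ for $f$ with compact support.

We apply this to $f=\max(G_{Y'}(x,\cdot),-k)$ with $Y'\Subset Y$, whose Dirichlet integral is $2\pi k$. Letting $Y'$ exhaust $Y$, we see that $Y$ has a Green function $G$, and that $\|\max(G(x,\cdot),-k)\|_{L^p}\leqslant C\sqrt k$. The mean value inequality on curves in $\bC^2$, applied to the positive harmonic function $-G(x,\cdot)$, now shows that $G(x,\cdot)$ tends to $0$ at infinity.

Call $P$ a {\it potential of mass} $\kappa$ if it is continuous and $P=\int G(x,\cdot)\,d\nu(x)$, where $\nu$ is a positive measure of mass $\kappa$ with compact support. By Harnack's inequality, $|P|\leqslant C|G(x,\cdot)|$ for a fixed $x$. Hence
\begin{equation}\label{weak}
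\area\{P\leqslant-k\}\leqslant Ck^{-d/(d-2)}\quad\text{for all }k>0 .
\end{equation}

\para{4.3} The following is the main step.

\begin{prop}\label{flux}
Let $P$ be a potential of mass $\kappa>1$ on $Y$. Then no limit potential $v$ of the spaces $H^0(X,mL)$ satisfies $v\leqslant P$.
\end{prop}

\noindent{\bf Proof} Suppose that such a $v$ arises from sections $s_m$. In this proof $|s_m|$ is the pointwise norm. The $L^2$ norm and the supremum norm differ by a factor $e^{o(N)}$, so we may assume $\sup_X|s_m|=1$. Multiply $P$ by a constant slightly less than $1$, keeping $\kappa>1$. By Hartogs' lemma, $\log|s_m|<NP$ near the support of $\nu=dd^cP$ for large $m$. After passing to a subsequence, $\frac1m\log|s_m|$ converges in $L^1(X)$ to a function $\varphi$. Put
$$\Theta=S+dd^c\varphi\geqslant0,\qquad c=\frac{\kappa L^2}{2L\cdot T}.$$
We shall prove that $\Theta\geqslant cT$.

\smallskip
{\it Step 1. Rescaling.} Put $R=m^{1/d}$ and
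$$u_m=\frac1{mR^2}\max\big(\log|s_m|,\,NP\big)\quad\text{on }Y.$$
Since the maximum equals $NP$ near the support of $\nu$, we have
\begin{equation}\label{ineq}
CR^{d-2}P\leqslant u_m\leqslant0,\qquad R^{2-d}dd^cu_m\geqslant\frac N{m^2}\,\nu-R^{-d}S .
\end{equation}
By (\ref{weak}),
\begin{equation}\label{ui}
R^{-d}\int_{\{u_m<-k\}}|u_m|\,S\leqslant Ck^{-2/(d-2)}.
\end{equation}

For fixed $k$, the function $f=\max(u_m,-k)$ is bounded and satisfies $dd^cf\geqslant-R^{-2}S$. Caccioppoli's inequality, with a cutoff function of $y/R$, gives
$$\|df\|^2_{L^2(Y(0,\rho R))}\leqslant C(k,\rho)R^{d-2}\quad\text{for every }\rho .$$
By Lemma \ref{poincare}, the functions $a\mapsto\widehat f(Ra)$ are bounded in $W^{1,2}_{loc}(\bC^{q-1})$. The same lemma gives
$$R^{-d}\int_{|a|\leqslant\rho R}\|f-\widehat f(a)\|^2_{L^2(Y(a,1))}\,da=O(R^{-2}).$$
By Rellich's theorem we may assume that $\widehat f(R\,\cdot)$ converges in $L^2_{loc}$ to a function $U_k$, for every integer $k$. By (\ref{ui}), the $U_k$ decrease to a locally integrable function $U\leqslant0$. These estimates together give
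\begin{equation}\label{strong}
\limsup_{m\to\infty}R^{-d}\int_{Y(0,\rho R)}\big|u_m-\Phi(y/R)\big|\,S\leqslant C\int_{|a|\leqslant\rho+1}|U-\Phi|\,da
\end{equation}
for every $\rho$ and every continuous function $\Phi$, with $C$ independent of $\Phi$.

\smallskip
{\it Step 2. The limit inequality.} Let $g\geqslant0$ be smooth with compact support in $\bC^{q-1}$. Then
$$R^{2-d}\int_Yg(y/R)\,dd^cu_m=R^{-d}\int_Yu_m\sum_{j,l}g_{j\bar l}(y/R)\,\frac{\sqrt{-1}}\pi\,\omega_j\wedge\overline{\omega_l}.$$
By (\ref{strong}) and (\ref{weyl2}), the right side tends to $\int U\,\cD g\,da$, where $\cD=\sum_j\partial_j\overline\partial_j$. Since $N/m^2\to L^2/2$, it follows from (\ref{ineq}) that
$$(\cD U)\,da\geqslant\frac{\kappa L^2}2\,\delta_0-(L\cdot T)\,da .$$

Let $B$ be the ball centered at $0$ with $\int_Bda=c$. Let $U_0$ be the radial function on $B$ which satisfies this relation with equality and vanishes on $\partial B$. By the choice of $c$, its flux through every smaller sphere is positive. Hence $U_0<0$ in $B$. The function $U-U_0$ is subharmonic in $B$, and $U\leqslant0$. So the maximum principle gives
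\begin{equation}\label{neg}
U\leqslant U_0<0\quad\text{in }B .
\end{equation}

\smallskip
{\it Step 3. Plaques.} Let $\Omega\cong\Delta_3\times D$ be a relatively compact flow box in $\tX$, with coordinates $(z,w)$, which embeds in $X$. The part of $Y$ in $\Omega+\gamma$ has the same image in $X$ as the plaque $\{w=t-\gamma_0\}$ of $\Omega$. Let
$$Z_m=\{t-\gamma_0\in D:\ \gamma\in\Lambda,\ \gamma'/R\in B\}.$$
By (\ref{weyl}), the measures $\frac1m\sum_{b\in Z_m}\delta_b$ tend to $c\sqrt{-1}\,dw\wedge d\overline w$ on $D$.

The sets $Z_m$ are well spread. Indeed, for large $s$, the Diophantine condition shows that the vectors $\gamma'$ belonging to the points in a disk of radius $e^{-s}$ are $e^{s/\tau}/C$ apart. So there are at most $1+Cme^{-ds/\tau}$ of them.

On a smaller ball $B'\Subset B$ we have $U\leqslant-2\eta$ for some $\eta>0$, by (\ref{neg}). In (\ref{strong}) we may take $\Phi\leqslant-2\eta$ on $B'$, and arbitrarily close to $U$ in $L^1$. So the mean of $u_m$ over $\{|z|\leqslant1\}$ is at most $-\eta$ on all but $o(m)$ of the plaques with $\gamma'/R\in B'$. Let $B'$ increase to $B$. After deleting $o(m)$ points from $Z_m$, we may then assume that the mean of $\log|s_m|$ over $\Delta_1\times\{b\}$ is at most $-mR$ for every $b\in Z_m$. Since $\log|s_m|\leqslant0$ and $dd^c\log|s_m|\geqslant-mS$, the submean inequality gives
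$$|s_m|\leqslant e^{Cm-mR/4}\quad\text{on }\Delta_1\times Z_m .$$

\smallskip
{\it Step 4. Interpolation.} Trivialize $L$ on $\Omega$, and put
$$\ell_m(z,w)=\sum_{a\in Z_m}s_m(z,a)\prod_{b\in Z_m-\{a\}}\frac{w-b}{a-b}.$$
By (\ref{spread}), $|\ell_m|\leqslant e^{Cm-mR/4}$ on $\Delta_1\times D$. As $R\to\infty$, the functions $\frac1m\log|s_m-\ell_m|$ have the same limit as $\frac1m\log|s_m|$ in measure, hence in $L^1_{loc}$. But $s_m-\ell_m$ vanishes on $\Delta_1\times Z_m$. Therefore
$$\Theta\geqslant\lim_{m\to\infty}\frac1m\sum_{b\in Z_m}[w=b]=cT\quad\text{on }\Delta_1\times D .$$
Such boxes cover the complement of a finite set in $X$. Since $\Theta\geqslant0$ and $T$ is smooth, $\Theta\geqslant cT$ on all of $X$.

Thus the class $L-cT$ is pseudoeffective. The negative part of its Zariski decomposition \cite{boucksom} is supported on curves of negative self-intersection, so it is zero and the class is nef. As $T\wedge T=0$, we get
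$$0\leqslant(L-cT)^2=L^2-2c\,L\cdot T=(1-\kappa)L^2 ,$$
a contradiction.
\qed

\para{4.4} {\bf Proof of Theorem \ref{oneform}}

Since $G(x,\cdot)$ tends to $0$ at infinity, the right side of (\ref{bad}) is a potential of mass $\kappa$. So Proposition \ref{flux} verifies the hypothesis of Proposition \ref{criterion}, which gives (a). Part (b) follows from Lemma \ref{global}.
\qed

\para{4.5} {\bf Proof of Corollary \ref{bezout}}

Suppose that $\kappa>1$ and that infinitely many unit sections $s_m$ have at least $\kappa N$ zeros on $K$. Let $v$ be a limit potential of this sequence. By Proposition \ref{flux}, $v\not\equiv-\infty$. So $dd^cv$ has mass at least $\kappa$ on $K$. As $v\leqslant0$, the Riesz decomposition gives $v\leqslant P_0$, where $P_0$ is the Green potential of $dd^cv|_K$. For small $\delta>0$, the function $\max(P_0,-\delta)$ is a potential of the same mass. This contradicts Proposition \ref{flux}. The lower bound $N-1$ is linear algebra.
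\qed

\sect{5. Weierstrass current of a Riccati equation}

\para{5.1} Equation (\ref{ric}) is the projectivization of a system
$$\frac{dF}{dx}=\sum_{i=1}^r\frac{A_i}{x-p_i}\,F,\qquad A=(A_1,\dots,A_r)\in\mathfrak{sl}_2(\bC)^r\cong\bC^{3r}.$$
Let $x:\Delta_1\to C_0$ be the universal covering. Its group $\Gamma$ is free on loops $g_1,\dots,g_r$ around the $p_i$. Let $F(z)$ be the fundamental solution with $F(0)=I$. The monodromy $\rho$ is given by $F(g^{-1}z)=F(z)\rho(g)$.

Let $L=\cO(a,b)$. A section $s\in V_m=H^0(X,mL)$ is a polynomial $s(x,w)$ of degree at most $am$ in $x$, homogeneous of degree $bm$ in $w\in\bC^2$. Thus $N\sim abm^2$. For $\zeta=(A,\xi)\in\bC^{3r}\times\bC^2$ put
$$s^\zeta(z)=s\big(x(z),F(z)\xi\big).$$
This is the restriction of $s$ to the leaf with initial value $\xi$, pulled back to $\Delta_1$. It is an entire function of $\zeta$. Gronwall's inequality gives
\begin{equation}\label{gron}
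|s^\zeta|\leqslant e^{Cm(1+|\zeta|)}\|s\|\quad\text{on each compact subset of }\Delta_1 .
\end{equation}

\para{5.2} We first construct special parameters. The group $SU(2)$ contains a free group of rank two with algebraic entries, which injects into $SO(3)$ \cite{sw}. Hence it contains one of rank $r$. Replacing the generators by nonzero powers, we may take them arbitrarily close to $I$. Such a group is dense in $SU(2)$, since it is not virtually abelian.

The map $A\mapsto(\rho(g_1),\dots,\rho(g_r))$ has invertible differential at $A=0$. So there are arbitrarily small $A$ for which $\rho$ is an isomorphism onto a group of this kind. Let $\xi$ be a unit vector whose slope is algebraic, of degree greater than two over the field of the entries. It is not an eigenvector of $\rho(g)$ for any $g\neq1$. Liouville's inequality gives
\begin{equation}\label{liou}
|\xi\wedge\rho(g)\xi|\geqslant e^{-C|g|}\quad\text{for }g\neq1,
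\end{equation}
where $|g|$ is the word length. We call such a pair $\zeta=(A,\xi)$ {\it special}. Note that $|w\wedge w'|$ is the chordal distance between the points of $\bP^1$ given by unit vectors $w$ and $w'$.

\begin{lemm}\label{good}
Let $\zeta$ be special, and let $o,z_*\in\Delta_1$. Let $\Gamma_m=\{g:d(go,z_*)\leqslant R\}$, where $R=\log m+O(1)$. For every $\theta>0$ there are subsets $\Gamma'_m\subset\Gamma_m$, with $\#\Gamma'_m\geqslant(1-\theta)\#\Gamma_m$ for large $m$, such that the sets $\rho(\Gamma'_m)\xi\subset\bP^1$ are well spread.
\end{lemm}

\noindent{\bf Proof} Every hyperbolic disk of radius $t$ contains at most $Ce^t$ points of $\Gamma o$ or of $\Gamma z_*$. Let $\cC_h$ be the set of points at distance more than $h$ from $\Gamma o$. Its image in $C_0$ lies in the cusps and has area at most $Ce^{-h}$. By unfolding,
$$\area\big(B(o,t)\cap\cC_h\big)\leqslant Ce^{t-h}.$$

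Fix $H>1$. Let $\Gamma'_m$ consist of those $g\in\Gamma_m$ such that, for every $t$, the point of the geodesic $[go,z_*]$ at distance $t$ from $go$ is not in $\cC_{H+t/12}$.

Suppose that this fails for some $t\in[j,j+1]$. Consider the unit disk about the corresponding point of $[o,g^{-1}z_*]$. It lies in $B(o,j+2)\cap\cC_{H+j/12-1}$, and all its points are within $R-j+1$ of $g^{-1}z_*$. By Fubini's theorem the number of such $g$ is at most $Ce^{j-H-j/12}e^{R-j}$. Summing over $j$ gives $\#(\Gamma_m-\Gamma'_m)\leqslant Ce^{R-H}$. By Proposition \ref{GN}, this is at most $\theta\#\Gamma_m$ if $H$ is large. From now on constants may depend on $H$.

Let $g,g'\in\Gamma'_m$ and $D=d(go,g'o)$. Each side of a hyperbolic triangle is within distance $1$ of the other two. So every point of $[go,g'o]$ is within $h=H+(D+1)/12+1$ of $\Gamma o$. Hence $g^{-1}g'$ is a product of at most $D+1$ elements, each of which moves $o$ by at most $2h+1$. An element which moves $o$ by $t$ has word length at most $Ce^t$, as one sees by replacing each excursion into a cusp with a horocyclic arc. Therefore $|g^{-1}g'|\leqslant Ce^{D/4}$.

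Consider now the $g\in\Gamma'_m$ for which $\rho(g)\xi$ lies in a given disk of radius $e^{-s}$, with $s$ large. By (\ref{liou}), the points $go$ are at mutual distances at least $D$, where $e^{D/2}=s^2/C$. At most one of them is within $D/2-1$ of $z_*$. Move each of the others by $D/2-1$ towards $z_*$. We obtain points of $B(z_*,R-D/2+1)$ at mutual distances at least $2$. So the number of such $g$ is at most $1+Ce^{R-D/2}\leqslant1+Cm/s^2$. For bounded $s$ the estimate is trivial.
\qed

\para{5.3} Let $G$ be the Green function of $\Delta_1$.

\begin{prop}\label{special}
For every $\kappa>1$ there is a special $\zeta$ with $|\zeta|\leqslant2$ which has the following property. For all $o\in\Delta_1$ and $t>0$, and all large $m$,
$$\sup\{|s^\zeta(z)|:G(o,z)\leqslant-t\}\geqslant e^{-\kappa tN}\|s\|\quad\text{for every }s\in V_m .$$
\end{prop}

\noindent{\bf Proof} {\it Step 1. A weight.} Choose $\ve>0$ with $(1-\ve)^4\kappa>1+\ve$. Put $a'=(1+\ve)a$ and $\beta=a\ve/(r+1)$. On $C_0$ define
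$$\phi=\frac{a'}{r-1}\log\Big(\lambda\prod_i|x-p_i|\Big)-\beta\sum_i\log|x-p_i| .$$
Then $dd^c\phi=a'\sigma$, where $\sigma=\mu_{hyp}/(2\pi(r-1))$ has total mass one. The cusp asymptotics of $\lambda$ give $e^{-\phi}=|x-p_i|^{\beta+o(1)}$ at $p_i$, and $e^{-\phi}=|x|^{-a-\beta+o(1)}$ at infinity.

Take a special $\zeta$ with $|\zeta|\leqslant2$ and $\alpha:=\sum\|A_i\|<\beta/b$. Since $\rho$ is unitary, $\|F\|$ is a function on $C_0$. By Gronwall's inequality it is $O(|x-p_i|^{-\alpha})$ at $p_i$ and $O(|x|^\alpha)$ at infinity. So $\Psi=(1+|x|)^a\|F\|^be^{-\phi}$ tends to $0$ at all punctures.

For a unit section $s$, consider the function
$$\max_{|w|=1}\big|s(x,F(z)w)\big|\,e^{-m\phi(x)}$$
on $C_0$. It is at most $(C\Psi)^m$, and its supremum on a fixed disk is at least $C^{-m}$. So it attains a maximum $M\geqslant C^{-m}$, on a compact set independent of $s$ and $m$.

Suppose that the proposition fails for $o$, $t$ and infinitely many unit sections $s_m$. Let the maximum $M_m$ be attained at $(z_m,w_m)$. We may assume that $z_m\to z_*\in\Delta_1$.

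\smallskip
{\it Step 2. Spreading of smallness.} We use a coordinate on $\Delta_1$ in which $o=0$. The function $u_m=\log|s_m^\zeta|-m\phi-\log M_m$ satisfies $u_m\leqslant0$ and $dd^cu_m\geqslant-ma'\sigma$. Put $k=(1-\ve)\kappa N$. For large $m$ we have $u_m\leqslant-kt$ on $\{|z|\leqslant e^{-t}\}$.

The $\sigma$-mass of $\Delta_\tau$ is $\sigma(\tau)=\frac2{r-1}\frac{\tau^2}{1-\tau^2}$. Define $\tau_0>\tau_1>\tau_2$ by $ma'\sigma(\tau_j)=(1-\ve)^jk$. On the annulus $e^{-t}\leqslant|z|\leqslant\tau_0$ put
$$\psi(z)=-\int_{|z|}^{\tau_0}\big(k-ma'\sigma(\tau)\big)\frac{d\tau}\tau .$$
Then $dd^c\psi=-ma'\sigma$. Moreover $\psi=0$ on the outer circle and $\psi\geqslant-kt$ on the inner one. Hence $u_m\leqslant\psi$. Now $k$ is of order $m^2$, and $\tau_0-\tau_1$ is of order $1/m$. So there is $\eta>0$, independent of $m$, with
\begin{equation}\label{deep}
u_m\leqslant-\eta m\quad\text{on }\Delta_{\tau_1}.
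\end{equation}

Let $\Gamma_m=\{g:|g^{-1}z_*|\leqslant\tau_2\}$. This is a set of the kind in Lemma \ref{good}. The hyperbolic distance between the circles of radii $\tau_2$ and $\tau_1$ has a positive limit. So $g^{-1}z_m\in\Delta_{\tau_1}$ for $g\in\Gamma_m$ and large $m$. Consider the homogeneous polynomial of degree $bm$
$$Q_m(w)=s_m\big(x(z_m),F(z_m)w\big)\,e^{-m\phi(x(z_m))}/M_m .$$
We have $|Q_m(w_m)|=1$. By (\ref{deep}), $|Q_m(\rho(g)\xi)|\leqslant e^{-\eta m}$ for all $g\in\Gamma_m$. By Proposition \ref{GN} and the choice of $\ve$, the number $n_m=\#\Gamma_m\sim\sigma(\tau_2)$ satisfies $bm<(1-\ve)n_m\leqslant Cm$.

\smallskip
{\it Step 3. Interpolation.} Let $0<\theta<\ve$, and let $Z_m=\rho(\Gamma'_m)\xi$ be the set of unit vectors given by Lemma \ref{good}. Then $\#Z_m>bm$. Multiply $Q_m$ by a power of $\langle\cdot,w_m\rangle$ to make its degree $\#Z_m-1$. Lagrange's formula gives
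\begin{equation}\label{lagr}
1\leqslant e^{-\eta m}\sum_{w\in Z_m}\ \prod_{w'\in Z_m-\{w\}}\frac{|w_m\wedge w'|}{|w\wedge w'|}.
\end{equation}

Let $I_\delta$ be the mean over $w'\in\bP^1$ of the nonpositive function $\log\max(|w\wedge w'|,\delta)$. It does not depend on $w$, and it decreases to a finite limit $I_0$ as $\delta\to0$. By Proposition \ref{GN}, the sum of this function over $w'\in\rho(\Gamma_m)\xi$ is $n_mI_\delta+o(m)$, uniformly in $w$.

Taking $\delta=\theta$, we see that the logarithm of each numerator in (\ref{lagr}) is at most
$$n_m\big(I_\theta+\theta\log(1/\theta)\big)+o(m).$$
By (\ref{spread}), the logarithm of each denominator is at least $n_mI_\delta-Cm/\log(1/\delta)-o(m)$ for every small $\delta$. So it is at least $n_mI_0-o(m)$. If $\theta$ is small in terms of $\eta$, each product in (\ref{lagr}) is therefore at most $e^{\eta m/2}$. This contradicts (\ref{lagr}).
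\qed

\para{5.4} {\bf Proof of Theorem \ref{riccati}}

There are countably many ample line bundles, so we may fix $L$. Let $W^\zeta_m$ be the Wronskian of $V_m$ under the map $s\mapsto s^\zeta$.

Apply Proposition \ref{special} to a sequence of values of $\kappa$ decreasing to $1$. A diagonal choice gives points $\zeta_m$ with $|\zeta_m|\leqslant2$ and the following property. For every $\kappa>1$, and every $(o,t)$ in a countable dense set, the inequality of that proposition holds with $\zeta=\zeta_m$ for large $m$.

Consider the maps $s\mapsto s^{\zeta_m}$. They satisfy (\ref{growth}) by (\ref{gron}). A limit potential satisfying (\ref{bad}) would be at most $-\kappa t$ on $\{G(x,\cdot)\leqslant-t\}$, where $t=\delta/\kappa$. By Hartogs' lemma on a slightly smaller disk, this is excluded by our choice of $\zeta_m$. Hence Proposition \ref{criterion} gives (\ref{main}) for $W_m^{\zeta_m}$.

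We now let the parameter vary. Fix $\tau<1$ and put
$$\Phi_m(\zeta)=\int_{\Delta_\tau}\Big(\frac2{N^2}\log|W^\zeta_m|-\log c_{\Delta_1}\Big)\sqrt{-1}\,dz\wedge d\overline z,\qquad M_m(R)=\sup_{|\zeta|\leqslant R}\Phi_m .$$
The function $\Phi_m$ is plurisubharmonic on $\bC^{3r+2}$, and $\Phi_m(\zeta_m)\to0$. For $|\zeta|\leqslant\sqrt m$, the bound (\ref{gron}) is still $e^{o(N)}$. So (\ref{upper}) gives $\limsup M_m(\sqrt m)\leqslant0$. Thus there are positive numbers $\ve_m\to0$ with
$$-\ve_m\leqslant M_m(2)\leqslant M_m(\sqrt m)\leqslant\ve_m .$$

The function $M_m$ is increasing and convex in $\log R$. So for fixed $R\geqslant2$ and large $m$,
$$M_m(5R)-M_m(R)<\theta_m:=C\ve_m/\log m .$$
Hence $\Psi_m=(\Phi_m-M_m(R))/\theta_m$ is less than $1$ on $\{|\zeta|\leqslant5R\}$, and it vanishes at some point of $\{|\zeta|\leqslant R\}$. By \cite[Theorem 4.4.5]{h2}, applied to the ball of radius $4R$ about this point, the integrals of $e^{-\Psi_m}$ over $\{|\zeta|\leqslant R\}$ are uniformly bounded. For $\eta>0$ it follows that
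$$\operatorname{vol}\{|\zeta|\leqslant R:\ \Phi_m<-\ve_m-\eta\}\leqslant Ce^{-\eta/\theta_m}=Cm^{-\eta/(C\ve_m)}.$$
This is summable in $m$. By the Borel--Cantelli lemma, $\Phi_m(\zeta)\to0$ for almost every $\zeta$. The integrand of $\Phi_m$ is uniformly bounded above by $o(1)$, so it tends to $0$ in $L^1(\Delta_\tau)$. Letting $\tau$ run through a sequence tending to $1$, we get (\ref{main}) on $\Delta_1$ for almost every $\zeta$.

For $g\neq1$, the entire function $\xi\wedge\rho(g)\xi$ of $\zeta$ is not identically zero, by {\bf 5.2}. So for almost every $\zeta$ the leaf is $\Delta_1$ itself. Fubini's theorem now gives (a).

On such a leaf the capacity metric is $\frac12\lambda(x)|dx|$. For almost every $A$, the foliation is generated over $\bC$ by a vector field with $x$-component $\prod(x-p_i)\,\partial/\partial x$. By Lemma \ref{global}, the limit current there is
$$\frac12\,dd^c\log\Big(\lambda\prod_i|x-p_i|\Big).$$
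The potential is $o(\log|x-p_i|)$ at $p_i$, so there is no mass on the fiber over $p_i$. The same holds at infinity. Over $C_0$ the current equals $\frac1{4\pi}\pi^*\mu_{hyp}$. This proves (b).
\qed

\para{5.5} {\bf Proof of Corollary \ref{unif}}

Take $L=\cO(1,1)$ and $\partial=D$ on $C_0\times\bC$. The change from the monomial basis to an orthonormal basis has determinant $e^{O(mN)}=e^{o(N^2)}$. By Theorem \ref{riccati}(a) and the proof of Lemma \ref{global}, $\frac2{N^2}\log|W_m|$ tends to $\log(\lambda/2)$ in $L^1_{loc}(C_0\times\bC)$. This gives the corollary.
\qed

\end{document}
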